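\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Fail}{\texttt{Fail}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Sample Complexity of Differentially Private Sampling\\ from Unbounded Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an $(\eps,\delta)$-differentially private algorithm that samples from an arbitrary $d$-dimensional Gaussian, up to total variation error $\alpha$, from $O((d+\log\frac1\delta+\log\frac1\alpha)/\eps)$ input samples. Earlier bounds contain the product $d\log\frac1\delta$. A matching lower bound determines the sample complexity up to constant factors for all $d$, $\delta$ and $\eps\le1$, unless $\alpha$ is extremely small. The running time is polynomial in the sample size, $1/\alpha$ and $1/\delta$.
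\end{abstract}

\section{Introduction}

A private sampler receives independent draws from an unknown distribution and must release one more, while satisfying differential privacy (DP)~\cite{DMNS06}. Raskhodnikova, Sivakumar, Smith and Swanberg~\cite{RSSS21} posed this task and showed that it can take far less data than learning the distribution.

For Gaussians with unrestricted mean and covariance, Ghazi, Hu, Kumar and Manurangsi~\cite{GHKM23} gave the first sampler, and a lower bound of $\Omega(d/(\eps\sqrt{\log d}))$ for small $\delta$. Iverson, Kamath and Mouzakis~\cite{IKM25} then obtained the upper bound
\begin{equation}\label{eq:old}
O\left(\frac{\log(1/\delta)}{\eps}\left(d+\log\frac{\log(1/\delta)}{\alpha\eps}\right)\right).
\end{equation}
More recently, Zare Moayedi, Yassaee and Ebrahimi~\cite{ZYE26} settled the problem for any number of outputs, up to logarithmic factors in $d$ and $1/\delta$. Those factors matter: $\log(1/\delta)$ is one of the two privacy parameters, and it may be as large as $d$. Must it multiply the dimension, and what is the exact sample complexity?

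\subsection{Results and Techniques}

We show that the two costs add.

\begin{theorem}\label{thm:main}
For all $d\ge1$, $\eps\in(0,1]$ and $\alpha,\delta\in(0,1)$, there is an $(\eps,\delta)$-DP algorithm which, given
\[
n=O\left(\frac{d+\log(1+\eps/\delta)+\log(1/\alpha)}{\eps}\right)
\]
samples from any $\cN(\mu,\Sigma)$ on $\R^d$, produces an output whose law is within total variation distance $\alpha$ of $\cN(\mu,\Sigma)$. Its expected running time is $\poly(n,1/\alpha,1/\delta)$ on every input.
\end{theorem}

This bound never exceeds (\ref{eq:old}), and for constant $\alpha$ it saves a factor of at least $\Omega(\min\{d,\log\frac1\delta\})$. It is also optimal.

\begin{theorem}\label{thm:tight}
Let $d\ge1$, $\eps\in(0,1]$, $\delta\in(0,1)$ and $\alpha\le\frac12$, and suppose that $\log\frac1\alpha=O(d+\log(1+\eps/\delta))$. The sample complexity of $(\eps,\delta)$-DP sampling from $d$-dimensional Gaussians with error $\alpha$ is
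\[
\Theta\left(\min\left\{\frac{d+\log(1+\eps/\delta)}{\eps},\ \frac1\delta\right\}\right).
\]
\end{theorem}

These theorems have two limitations, and we give evidence that each is inherent.
\begin{enumerate}
\item For smaller $\alpha$ we do not determine the exact complexity. However, the term in $\alpha$ cannot be dropped. When $\delta=\eps e^{-d}$ and $n=\Theta(d/\eps)$, we achieve error $e^{-\Omega(\eps n)}$, and every private sampler has error at least $n^{-O(n)}$ (Proposition~\ref{prop:alpha}).
\item Our running time is polynomial in $n$ when $\alpha,\delta\ge1/\poly(n)$, whereas that of~\cite{IKM25} always is. A sample-optimal algorithm running in time $\poly(n)$ for all $\delta$ would certify that a random subspace of linear dimension has no vector of linear sparsity (Proposition~\ref{prop:time}). This is far beyond known algorithms.
\end{enumerate}

To see where the product in (\ref{eq:old}) comes from, take $\Sigma=I$. Earlier samplers add noise shaped like the empirical covariance. The privacy loss of a record $x$ at an output $z$ is then about $\ip{x,z}^2/n$, which reaches $d\log(1/\delta)/n$ with probability $\delta$. Removing long records does not help, because this happens for records of ordinary length.

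We instead cap the influence of a record separately in each direction. From $N=O(d)$ records we build a norm that changes by a factor $1+O(1/N)$, in all directions at once, when a record is replaced. Noise shaped by this norm has bounded privacy loss. It is not Gaussian, since in each direction a constant fraction of the records is capped. But the construction commutes with linear maps, so the \emph{direction} of the noise is exactly uniform. Only its \emph{length} needs repair.

That repair is a one-dimensional deconvolution, to be carried out with exponentially small error. We first show that the error of the robust norm stays concentrated under exponential tilting. A Legendre transform then solves the deconvolution up to a pointwise factor close to $1$. We remove the remaining error by a local perturbation. The perturbation depends on non-private statistics, but it changes the density by a bounded factor, so it adds only a constant to the privacy loss.

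This gives a sampler with constant privacy loss on Gaussian inputs. A general transformation, based on subsampling and random stopping, makes it $(\eps,\delta)$-DP on all inputs.

\subsection{Related Work}

We keep from~\cite{GHKM23,IKM25} the form of the output, an empirical mean plus noise built from differences of records. The samplers of~\cite{IKM25,ZYE26} rely on the stable estimators of~\cite{BHS23}, and for one output both of their privacy-loss bounds grow as $d\log(1/\delta)/n$. We do not use those estimators. The work~\cite{ZYE26} also corrects an output law by using affine equivariance. Its correction is applied with probability at most $\delta$ and serves to make several outputs independent, while ours is applied in every run. For the different problem of mean estimation, an additive dependence on $d$ and $\log\frac1\delta$ was obtained in exponential time in~\cite{BGSUZ21}.

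Our norm is the reciprocal of an S-estimator of regression scale~\cite{RY84}, and we draw a direction from it by the $K$-norm mechanism~\cite{HT10}. Our transformation to worst-case privacy is related to propose-test-release~\cite{DL09} and to the transformations of~\cite{GKKMMZ23}. It borrows random stopping from~\cite{LT19}. The comparison of failure probabilities over subsamples, at a cost polynomial in $1/\delta$, also appears in~\cite{BLMS26}.

Our $\Omega(d/\eps)$ bound is a fingerprinting argument in the style of~\cite{DSSUV15,KMS22}. The closest result is that of~\cite{ZYE26}, which also traces an unknown cross-covariance and loses logarithmic factors. Deriving computational barriers from the robustness that privacy implies is an idea of~\cite{GH22}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:norm} studies the robust norm. Section~\ref{sec:sampler} presents the sampler and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves the lower bounds.

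\section{Preliminaries}\label{sec:prelim}

\subsection{General Notation and Basic Facts}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. Data matrices have one record per row. The letters $c,C$ denote positive absolute constants that may change between occurrences, and $a\asymp b$ means $ca\le b\le Ca$. Running times are measured in the real-arithmetic model, with elementary functions and exact uniform and Gaussian draws.

\begin{fact}[\cite{DS01}]\label{f:sing}
For an $a\times b$ standard Gaussian matrix, each of the events $\sigma_{\max}>\sqrt a+\sqrt b+t$ and, if $a\ge b$, $\sigma_{\min}<\sqrt a-\sqrt b-t$ has probability at most $e^{-t^2/2}$.
\end{fact}

\begin{fact}[See \cite{Mui82}]\label{f:wishart}
Let $W$ have $N\ge d$ independent $\cN(0,\Sigma)$ rows, where $\Sigma\succ0$. Then $W(W^\top W)^{-1/2}$ is uniform among matrices with orthonormal columns and is independent of $W^\top W$. For fixed $\theta\ne0$, we have $\theta^\top\Sigma^{-1}\theta/\theta^\top(W^\top W)^{-1}\theta\sim\chi^2_{N-d+1}$.
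\end{fact}

\begin{fact}[\cite{BL76}]\label{f:poincare}
If $X$ has density proportional to $e^{-U}$ with $U$ being $a$-strongly convex, and $f$ is $L$-Lipschitz, then $\mathrm{Var}f(X)\le L^2/a$.
\end{fact}

\begin{fact}[\cite{AK91}]\label{f:int}
Let $U$ be convex and $L$-Lipschitz on $[0,1]^d$, and given by an oracle of any requested precision. One can estimate $\int e^{-U}$ within a factor $e^{\pm\xi}$, with probability $1-\zeta$, in time $\poly(d,L,1/\xi,\log\frac1\zeta)$.
\end{fact}

\subsection{Privacy Preliminaries}

An algorithm $M$ is $(\eps,\delta)$-DP if $\Pr[M(x)\in E]\le e^\eps\Pr[M(x')\in E]+\delta$ for all events $E$ and all datasets $x,x'$ differing in one record. If they differ in $k$ records, induction gives \emph{group privacy}:
\begin{equation}\label{eq:group}
\Pr[M(x)\in E]\le e^{k\eps}\Pr[M(x')\in E]+\delta\,\frac{e^{k\eps}-1}{e^\eps-1}.
\end{equation}
The last term is at most $ke^{k\eps}\delta$.

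A sampler has \emph{error} $\alpha$ if, for every Gaussian input distribution $P$, its output law is within total variation distance $\alpha$ of $P$. This law includes the randomness of the input. A sampler may output \Fail, which counts towards the error.

A sampler in dimension $d'>d$ yields one in dimension $d$ with the same parameters: append independent $\cN(0,1)$ coordinates to each record, and delete them from the output. We call this \emph{padding}.

\section{A Robust Norm and its Properties}\label{sec:norm}

In this section $N/d$ exceeds a large constant, and no other constant depends on this ratio. Call $Y\in\R^{N\times d}$ \emph{typical} if the singular values of $Y/\sqrt N$ lie in $[0.99,1.01]$, and every submatrix of at most $\gamma N$ rows has spectral norm at most $0.1\sqrt N$. We fix the constant $\gamma>0$ so small that, by Fact~\ref{f:sing} and a union bound over submatrices, a standard Gaussian matrix is typical with probability $1-e^{-cN}$.

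Put $T=\sqrt{5/\gamma}$. Let $\rho$ be the even function with $\rho(0)=0$ whose derivative is $2t$ on $[0,T]$, $2(2T-t)$ on $[T,2T]$, and $0$ afterwards. Then $0\le\rho(t)\le\min\{t^2,2T^2\}$, and $\rho'$ is $2$-Lipschitz. Define
\[
G_Y(u)=\frac1N\sum_{i=1}^N\rho(\ip{u,Y_i}),\qquad \|\theta\|_Y=\sup\{\ip{u,\theta}:G_Y(u)\le1\}.
\]
This is a norm whenever it is finite, as it is almost surely for Gaussian $Y$. Using $t^2$ in place of $\rho(t)$ gives the empirical Mahalanobis norm $\|\theta\|_Y^\circ=(N\theta^\top(Y^\top Y)^{-1}\theta)^{1/2}$. Both are unchanged when one invertible linear map is applied to $\theta$ and to all rows of $Y$.

\begin{lemma}\label{lem:norm}
Let $Y,Y'$ be typical, $|\theta|=1$, and $\Delta=\|Y'-Y\|_F/\sqrt N$.
\begin{enumerate}
\item[(a)] The set $\{G_Y\le1\}$ is convex and lies between the centered balls of radii $0.99$ and $1.02$. In particular $\|\theta\|_Y\in[0.99,1.02]$.
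\item[(b)] If $Y,Y'$ differ in one row, then $\|\theta\|_{Y'}\le(1+2T^2/N)\|\theta\|_Y$.
\item[(c)] There is a matrix $v$, depending only on $Y$ and $\theta$, such that $\|v\|_F\le C/\sqrt N$ and
\[
\big|\log\|\theta\|_{Y'}-\log\|\theta\|_Y-\ip{v,Y'-Y}\big|\le C\Delta^2.
\]
\end{enumerate}
Parts (a) and (c) also hold with $t^2$ in place of $\rho(t)$.
\end{lemma}

\begin{proof}
(a) For $|u|\le2$, the set $B=\{i:|\ip{u,Y_i}|>T\}$ has size at most $5N/T^2=\gamma N$. Hence $0.97|u|^2\le G_Y(u)\le1.01^2|u|^2$ on this ball. Also $G_Y$ is $1$-strongly convex there, because $(2Y^\top Y-4Y_B^\top Y_B)/N\succeq I$. Since $G_Y$ is nondecreasing along rays, (a) follows.

(b) If $G_{Y'}(u)\le1$, then $G_Y(u)\le1+2T^2/N$. Convexity and $G_Y(0)=0$ give $G_Y(u/(1+2T^2/N))\le1$.

(c) Let $u,u'$ attain $\|\theta\|_Y,\|\theta\|_{Y'}$. Then $\nabla G_Y(u)=\omega\theta$ and $\nabla G_{Y'}(u')=\omega'\theta$ for scalars $\omega,\omega'$. By convexity $\omega\ip{\theta,u}\ge G_Y(u)=1$, so $\omega\ge0.9$. For $w,w'$ in the ball of radius $2$, the formula $\nabla G_Y(w)=Y^\top\rho'(Yw)/N$ and Cauchy--Schwarz give
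\[
|G_Y(w)-G_{Y'}(w)|\le C\Delta,\qquad |\nabla G_Y(w)-\nabla G_{Y'}(w')|\le C(\Delta+|w-w'|).
\]
The first bound and the argument for (b) show that $|\ip{\theta,u'-u}|\le C\Delta$. The second shows that $|\omega'-\omega|\le C(\Delta+|u'-u|)$. By strong convexity,
\[
|u'-u|^2\le\ip{\nabla G_Y(u')-\nabla G_Y(u),u'-u}\le C\Delta|u'-u|+(\omega'-\omega)\ip{\theta,u'-u}.
\]
The right side is at most $C\Delta|u'-u|+C\Delta^2$. So $|u'-u|\le C\Delta$, and $|Y'u'-Yu|\le C\Delta\sqrt N$. Expanding $\rho$ around $Yu$ now gives
\[
0=G_{Y'}(u')-G_Y(u)=\tfrac1N\ip{\rho'(Yu),(Y'-Y)u}+\omega\ip{\theta,u'-u}+O(\Delta^2).
\]
Thus $\|\theta\|_{Y'}-\|\theta\|_Y=-\ip{\rho'(Yu)u^\top,Y'-Y}/(\omega N)+O(\Delta^2)$, and $\|\rho'(Yu)u^\top\|_F\le C\sqrt N$. This difference is $O(\Delta)$ and both norms are close to $1$, so we may pass to logarithms. Only (b) used the boundedness of $\rho$.
\end{proof}

The quantity that we will have to deconvolve is the discrepancy between the two norms,
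\[
D(W,\theta)=\log\|\theta\|_W^\circ-\log\|\theta\|_W.
\]

\begin{lemma}\label{lem:anc}
Let $E$ be the column space of $W$, and $a$ the unit vector along $W(W^\top W)^{-1}\theta$. Then $D(W,\theta)$ is a function of $(E,a)$. If $W$ has independent $\cN(0,\Sigma)$ rows, then $(E,a)$ is independent of $W^\top W$, and its law does not depend on $\Sigma$ or $\theta$.
\end{lemma}

\begin{proof}
Substituting $y=Wu$ gives $e^{-D}=\sup\{\ip{y,a}/\sqrt N:y\in E,\ \sum_i\rho(y_i)\le N\}$. Given $W^\top W$, the pair $(E,a)$ consists of the column space of the uniform matrix $Q=W(W^\top W)^{-1/2}$ and the image under $Q$ of a fixed unit vector. The law of $Q$ is invariant under rotations on the right, so the choice of that vector is irrelevant.
\end{proof}

\begin{lemma}\label{lem:tilt}
Fix $\theta\ne0$. Let $D=D(W,\theta)$, where $W$ is a standard Gaussian matrix conditioned to be typical. Then $\Lambda(s)=\log\E e^{sD}$ satisfies $\Lambda''(s)\le C/N$ for $|s|\le cN$.
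\end{lemma}

\begin{proof}
Recall that $\Lambda''(s)$ is the variance of $D$ under the law tilted by $e^{sD}$. Let $\Omega$ be the set of typical matrices. By Lemma~\ref{lem:norm}, $|D|\le1$ on $\Omega$, and for some constant $L$ and all $x,y\in\Omega$,
\[
|D(y)-D(x)-\ip{v_x,y-x}|\le L\|y-x\|_F^2/N,\qquad\|v_x\|_F\le L/\sqrt N.
\]
These properties also hold for $-D$, so assume $s\ge0$. Extend $D$ to all matrices by
\[
\widetilde D(y)=\min\Big\{1,\ \inf_{x\in\Omega}\big(D(x)+\ip{v_x,y-x}+L\|y-x\|_F^2/N\big)\Big\}.
\]
This function agrees with $D$ on $\Omega$ and takes values in $[-1-L/4,1]$. Moreover $\widetilde D(y)-L\|y\|_F^2/N$ is concave. Hence $\widetilde D(y+w)\le\widetilde D(y)+\ip{\nabla\widetilde D(y),w}+L\|w\|_F^2/N$ wherever the gradient exists. Taking $w$ of length $\sqrt N$ opposite to the gradient shows that $\widetilde D$ is $C/\sqrt N$-Lipschitz.

For $s\le N/(4L)$, the function $\|y\|_F^2/2-s\widetilde D(y)$ is $\frac12$-strongly convex. By Fact~\ref{f:poincare}, $\widetilde D$ has variance at most $C/N$ under the Gaussian law tilted by $e^{s\widetilde D}$. This law gives the complement of $\Omega$ mass at most $e^{Cs-cN}$, which is at most $\frac12$ when $s/N$ is below a small constant. Conditioning on $\Omega$ therefore at most doubles the variance.
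\end{proof}

\section{Optimal Sampling from Unbounded Gaussian Distributions}\label{sec:sampler}

We state the algorithm in Section~\ref{sec:algo}, analyze utility and privacy in Sections~\ref{sec:util} and~\ref{sec:priv}, and implement it in Section~\ref{sec:impl}. Section~\ref{sec:wrap} combines these parts.

\subsection{The Sampler and its Guarantees}\label{sec:algo}

The sampler has two layers. The inner one, the \emph{core}, is accurate and has bounded privacy loss on Gaussian data. The outer one enforces privacy on all data.

Fix a large integer constant $C_0$. By padding, we may assume that $d$ is larger than any given constant. Set
\[
N=C_0d,\qquad m=5N,\qquad \nu=N-d+1,\qquad b=\frac d{\nu-2},\qquad\kappa=\sqrt{(N-1)b}\asymp\sqrt d.
\]
The core uses a fixed family of densities $k(\cdot\mid D)$ on $\R$, constructed in Section~\ref{sec:util}.

\begin{algo}[Core]\label{alg:core}
The input is $x\in(\R^d)^m$.
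\begin{enumerate}
\item Let $\bar X$ be the mean of the first $N$ records. Pair up the others, and let the $2N$ differences, divided by $\sqrt2$, be the rows of $Y,W\in\R^{N\times d}$. Output \Fail\ unless $\|\cdot\|_Y$ and $\|\cdot\|_W$ are finite.
\item Draw $\theta$ from the density $f_Y(\theta)\propto\exp(-d\|\theta\|_Y)$.
\item Draw $r$ from $k(\cdot\mid D(W,\theta))$.
\item Set $t=r+\log(\kappa/\|\theta\|_W^\circ)$ and $Z=\bar X+e^t\theta$. Output $(Z,t)$.
\end{enumerate}
\end{algo}

The auxiliary output $t$ is discarded at the very end. It is there to make the output density explicit:
\begin{equation}\label{eq:density}
F_x(z,t)=e^{-dt}f_Y(\theta)\,k(r\mid D(W,\theta)),\qquad\theta=e^{-t}(z-\bar X),\quad r=\log\frac{\|z-\bar X\|_W^\circ}\kappa.
\end{equation}

The outer layer accepts any core that, on each input $x$ of $m$ records, either fails or returns an output with a known density $F_x$. The core may use a \emph{seed}, drawn once and independently of the data.

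\begin{definition}
Fix $K\ge1$. A \emph{trial} on records $(x_0,x_1,\dots,x_m)$ runs the core on $x=(x_1,\dots,x_m)$ and obtains an output $o$. The trial is \emph{bad} if the core fails, or if $F_x(o)>KF_{x^j}(o)$ for some $j$, where $x^j$ is $x$ with $x_j$ replaced by $x_0$. The core is \emph{$(K,\beta)$-stable} for $P$ if a trial on independent draws from $P$ is bad with probability at most $\beta$, counting the randomness of the seed.
\end{definition}

A trial \emph{on a set $S$} of indices uses a uniformly random ordered tuple of $m+1$ distinct indices from $S$. Set
\[
\lambda=\frac\alpha4\min\Big\{1,\frac\delta\eps\Big\},\qquad q=\frac\eps{10K},\qquad n=\Big\lceil\frac{8(m+1)}q\Big\rceil.
\]

\begin{algo}[Private sampler]\label{alg:outer}
Given $n$ records, repeat the following round until it stops.
\begin{enumerate}
\item With probability $\alpha/4$, output \Fail\ and stop.
\item Put each index in $S$ independently with probability $q$. If $|S|<2m+2$, end the round.
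\item Repeatedly do the following: with probability $\lambda$ go to Step 4; otherwise run a fresh trial on $S$, and end the round if it is bad.
\item Run a fresh trial on $S$. Unless the core fails, release its output and stop.
\end{enumerate}
\end{algo}

We will prove that Algorithm~\ref{alg:outer}, with the implementation of Algorithm~\ref{alg:core} given below, has the guarantees of Theorem~\ref{thm:main}. Until Section~\ref{sec:wrap} we assume $\Sigma\succ0$. The core commutes with invertible affine maps, so in its analysis we take $\mu=0$ and $\Sigma=I$.

\subsection{Establishing the Utility Guarantee}\label{sec:util}

We would like $be^{2r}\sim\mathrm{Beta}(d/2,(\nu-d)/2)$. The corresponding density of $r$ is proportional to $e^{dr}(1-be^{2r})^{(\nu-d-2)/2}$. Its negative logarithm $V$ satisfies
\[
V'(0)=0,\qquad V''(r)=\frac{2d(1-b)e^{2r}}{(1-be^{2r})^2}>0.
\]
For large $C_0$, we have $d/5\le V''\le20d$ on $J=[-1,1]$. By convexity, this density gives mass $1-e^{-cd}$ to $[-\frac12,\frac12]$. Let $p$ be its conditioning to $J$, and normalize $V$ so that $p=e^{-V}$ on $J$.

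The next lemma is the main step. It produces the law $p$ from a kernel that, up to a bounded factor, sees only $r-D$.

\begin{lemma}\label{lem:cal}
There is an absolute constant $\eta>0$ with the following property. Let $D$ be a bounded random variable whose log-moment generating function satisfies $\Lambda''(s)\le\eta/d$ for $|s|\le20d$. Then there are a probability density $h$ with $20d$-Lipschitz logarithm, and probability densities $k(\cdot\mid y)$ for $y\in\R$, such that
\begin{equation}\label{eq:sandwich}
\tfrac12h(r-y)\le k(r\mid y)\le\tfrac32h(r-y)\quad\text{for all }r,y,
\end{equation}
and $\E\,k(r\mid D)=(1-\zeta)p(r)$ for almost all $r\in J$, where $0\le\zeta\le e^{-cd}$.
\end{lemma}

\begin{proof}
The constants $c,C$ in this proof do not depend on $\eta$.

\emph{Step 1: approximate deconvolution.} On the interval $V'(J)\subseteq[-20d,20d]$, the Legendre transform $V^*$ is $\frac1{20d}$-strongly convex. If $\eta\le\frac1{40}$, then $V^*-\Lambda$ is $\frac1{40d}$-strongly convex there. So
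\[
U(u)=\max_{s\in V'(J)}\{su-V^*(s)+\Lambda(s)\}
\]
is convex and $20d$-Lipschitz, and its derivative is $40d$-Lipschitz.

Fix $r\in J$ and put $s=V'(r)$. At $u=r-\Lambda'(s)$ the maximum is attained at $s$, so $U'(u)=s$ and $U(u)=V(r)-s\Lambda'(s)+\Lambda(s)$. Expanding around $u$ gives, for every $r'$,
\begin{equation}\label{eq:expand}
e^{-U(r'-D)}=p(r)\,e^{sD-\Lambda(s)}\,e^{-s(r'-r)-R},\qquad0\le R\le20d\,\big(r'-r-D+\Lambda'(s)\big)^2.
\end{equation}
Under the law tilted by $e^{sD-\Lambda(s)}$, the variable $D$ has mean $\Lambda'(s)$ and variance at most $\eta/d$. Write $Q(r)=\E e^{-U(r-D)}$. Taking $r'=r$ in (\ref{eq:expand}) shows that $(1-20\eta)p\le Q\le p$ on $J$. Taking $r=\pm1$ shows that $Q(r')\le p(\pm1)e^{-V'(\pm1)(r'\mp1)}$ for all $r'$, so $Q$ has mass at most $e^{-cd}$ outside $J$.

Note that $\int Q=\int e^{-U}$. Define $h=e^{-U}/\int Q$ and $1-\zeta=\int_JQ/\int Q$. On $J$, let
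\[
f(r)=(1-\zeta)p(r)-\E h(r-D).
\]
Then $\int_Jf=0$ and $|f|\le C\eta p$.

\emph{Step 2: splitting the error into local pieces.} Put $\ell(r)=1/(\sqrt d+d|r|)$. For $r\in[0,1]$,
\[
\int_r^1p\le p(r)\int_0^\infty e^{-drx/5-dx^2/10}\,dx\le Cp(r)\ell(r),
\]
and the left tail is symmetric. Hence $\Phi(r)=\int_{-1}^rf$ vanishes at $\pm1$ and satisfies $|\Phi|\le C\eta p\ell$.

Let $(\varphi_j)_{|j|\le d}$ be the piecewise linear partition of unity on $J$ with nodes $\mathrm{sgn}(j)\sqrt{|j|/d}$, and let $I_j$ be the support of $\varphi_j$. For $r\in I_j$ we have $|I_j|\le C\ell(r)$ and $|\varphi_j'(r)|\le C/\ell(r)$. So the functions $g_j=(\varphi_j\Phi)'$, extended by zero outside $I_j$ and at the nodes, satisfy
\[
\sum_jg_j=f\ \text{ a.e.\ on }J,\qquad\int g_j=0,\qquad|g_j|\le C\eta p.
\]

\emph{Step 3: exact correction.} Let $m_j(y)=\inf_{r'\in I_j}h(r'-y)$. For $r,r'\in I_j$, both $|V'(r)(r'-r)|$ and $d(r'-r)^2$ are at most $C$. So (\ref{eq:expand}) and Jensen's inequality give $\E m_j(D)\ge cp(r)$ for every $r\in I_j$. Define
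\[
k(r\mid y)=h(r-y)+\sum_jg_j(r)\,\frac{m_j(y)}{\E m_j(D)}.
\]
At most two terms of the sum are nonzero at any $r$, and each is at most $C\eta\,h(r-y)$ in absolute value. This gives (\ref{eq:sandwich}) for small $\eta$. Each term integrates to zero, so $k(\cdot\mid y)$ is a probability density. Finally $\E k(r\mid D)=\E h(r-D)+f(r)=(1-\zeta)p(r)$ almost everywhere on $J$.
\end{proof}

For large $C_0$, Lemma~\ref{lem:tilt} supplies the hypothesis of Lemma~\ref{lem:cal}. The resulting kernel is the one used in Algorithm~\ref{alg:core}.

\begin{proposition}\label{prop:util}
On Gaussian data, the output $Z$ of the core is within total variation distance $e^{-cd}$ of $\cN(\mu,\Sigma)$.
\end{proposition}

\begin{proof}
The law of $Y$ is rotation invariant, so $\theta/|\theta|$ is uniform on the sphere. Condition on $\theta$ and put $H=N|\theta|^2/(\|\theta\|_W^\circ)^2$. By Fact~\ref{f:wishart} and Lemma~\ref{lem:anc}, $H\sim\chi^2_\nu$, the variables $H$ and $D$ are independent, and their laws do not depend on $\theta$. Thus $\bar X$, $\theta$, $H$ and $r$ are mutually independent, and
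\[
Z=\bar X+\sqrt{(1-1/N)\,be^{2r}H}\ \frac\theta{|\theta|}.
\]
Conditioning $W$ to be typical changes the law of $D$ by at most $e^{-cN}$. So, by Lemma~\ref{lem:cal}, the law of $be^{2r}$ is within $e^{-cd}$ of $\mathrm{Beta}(d/2,(\nu-d)/2)$. If it were exactly that, then $be^{2r}H\sim\chi^2_d$, and the second summand would be $\cN(0,(1-1/N)I)$. Since $\bar X\sim\cN(0,I/N)$, the claim follows.
\end{proof}

\subsection{Establishing the Privacy Guarantee}\label{sec:priv}

We first bound the privacy loss of the core on Gaussian data.

\begin{proposition}\label{prop:stable}
There is an absolute constant $K$ such that the core is $(K,e^{-cd})$-stable for every $\cN(\mu,\Sigma)$.
\end{proposition}

\begin{proof}
With probability $1-e^{-cd}$, all of the following hold:
\begin{itemize}
\item the matrices $Y,W$ formed from $x$ and from every $x^j$ are typical;
\item $|x_j-x_0|\le3\sqrt d$ for every $j$;
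\item $\frac12\le|\theta|\le2$, because $d\|\theta\|_Y$ has the Gamma law with shape $d$;
\item $|r|\le\frac12$.
\end{itemize}
On this event $|Z-\bar X|\asymp\sqrt d$ and $e^t\asymp\sqrt d$. Fix $j$, and mark with primes the quantities in (\ref{eq:density}) for the input $x^j$ at the same point $(Z,t)$. Then $|\bar X-\bar X'|\le3\sqrt d/N$, so $|\theta-\theta'|\le C/N$.

By Lemma~\ref{lem:norm}(a,b), $\|\theta\|_Y$ and $\|\theta'\|_{Y'}$ differ by at most $C/N$. The normalizing constant of $f_Y$ is proportional to the volume of the unit ball of $\|\cdot\|_Y$, so it changes by a factor of at most $(1+2T^2/N)^d$. Hence $f_Y(\theta)\le Cf_{Y'}(\theta')$.

For the other factor, the empirical norm cancels:
\begin{equation}\label{eq:cancel}
r-D(W,\theta)=\log\big(\|Z-\bar X\|_W/\kappa\big).
\end{equation}
By Lemma~\ref{lem:norm}(a,b), this quantity changes by at most $C/N$. Now (\ref{eq:sandwich}) and the Lipschitz bound on $\log h$ give $k(r\mid D)\le3e^{Cd/N}k(r'\mid D')$.
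\end{proof}

The next proposition uses nothing about Gaussians.

\begin{proposition}\label{prop:outer}
Suppose $m\ge\log(1/\lambda)$. For every core, Algorithm~\ref{alg:outer} is $(\eps,\delta)$-DP and runs $O(1/(\alpha\lambda))$ trials in expectation. If the core is $(K,\beta)$-stable for $P$, then the output on $P^{\otimes n}$ is within total variation distance $\alpha/2+2\beta/\lambda$ of the output of the core on $P^{\otimes m}$.
\end{proposition}

\begin{proof}
The expected number of rounds is at most $4/\alpha$, and each runs $O(1/\lambda)$ trials in expectation.

\emph{Privacy.} Fix the seed and the dataset. Let $\bad(S)$ be the probability that a trial on $S$ is bad, and let $M_S$ be the sub-probability law of its output. Step 3 leads to Step 4 with probability
\[
\acc(S)=\frac\lambda{\lambda+(1-\lambda)\bad(S)}.
\]
Put $L_S=\acc(S)M_S$ if $|S|\ge2m+2$, and $L_S=0$ otherwise.

Let $i\in S$ with $|S|\ge2m+3$. A trial on $S$ avoids $i$ with probability at least $\frac12$, and is then a trial on $S\setminus i$. So $\bad(S)\ge\frac12\bad(S\setminus i)$, and $\acc(S)\le2\acc(S\setminus i)$.

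Next, for every set $E$ of outputs,
\[
M_S(E)\le KM_{S\setminus i}(E)+\bad(S).
\]
Indeed, if $i$ is not among the $m$ inputs of the core, these inputs are a uniform tuple from $S\setminus i$. If $i$ is the $j$th input, then $x^j$ is a uniform tuple from $S\setminus i$, and $F_x\le KF_{x^j}$ at every output that does not make the trial bad. Since $\acc(S)\bad(S)\le2\lambda$, we conclude that
\begin{equation}\label{eq:oneside}
L_S(E)\le2KL_{S\setminus i}(E)+2\lambda.
\end{equation}
This also holds trivially when $|S|\le2m+1$. By a Chernoff bound, $|S\setminus i|\le2m+1$ has probability at most $e^{-m}\le\lambda$.

Let $L=\E_SL_S$ and $L_-=\E_SL_{S\setminus i}$. The measure $L_-$ does not depend on record $i$. Averaging (\ref{eq:oneside}) gives
\[
(1-q)L_-(E)\le L(E)\le(1+2Kq)L_-(E)+3q\lambda.
\]
So the measures $L,L'$ of neighboring datasets satisfy $L(E)\le e^{\eps/2}L'(E)+3q\lambda$. The same inequality holds for the measures $A,A'$, where $A=(1-\alpha/4)L+(\alpha/4)\mathbf 1_{\Fail}$. The output law of the algorithm is $A/|A|$, where the total mass $|A|$ is at least $\alpha/4$. Applying the inequality to $E$, and in reverse to the whole space, gives
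\[
\frac{A(E)}{|A|}\le e^\eps\frac{A'(E)}{|A'|}+(1+e^{\eps/2})\frac{12q\lambda}\alpha\le e^\eps\frac{A'(E)}{|A'|}+\delta.
\]

\emph{Accuracy.} The set $S$ is independent of the data. So, given any $S$ of size at least $2m+2$, each trial runs on independent draws from $P$, and $\E\,\bad(S)\le\beta$. Also $1-\acc(S)\le\bad(S)/\lambda$. The first round therefore releases the output of its Step 4 trial, except with probability $\alpha/4+e^{-m}+\beta/\lambda+\beta$.
\end{proof}

\subsection{Implementing the Core}\label{sec:impl}

Algorithm~\ref{alg:outer} needs the exact output density of the core on every input. It needs the core to be accurate only on Gaussian inputs. We therefore replace the core by an approximation whose own density can be computed.

\begin{proposition}\label{prop:impl}
Let $\xi\le1/N$ be the reciprocal of an integer. There is a core that can be run, and whose density can be evaluated exactly, in time $\poly(d,1/\xi)$ on every input. It satisfies Propositions~\ref{prop:util} and~\ref{prop:stable} with $e^{-cd}$ replaced by $e^{-cd}+Cd\xi$, for a larger absolute constant $K$.
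\end{proposition}

\begin{proof}
Suppose that $Y$ is typical in the true whitened coordinates. After whitening by the empirical covariance, Lemma~\ref{lem:norm}(a) makes $\{G_Y\le1\}$ a well-rounded convex body. The ellipsoid method~\cite{GLS88} then evaluates $\|\cdot\|_Y$ to any precision in polynomial time. To cover other inputs, we impose a time limit on each subroutine and substitute a default value when it returns nothing valid. The core fails if $Y$ or $W$ has deficient rank.

\emph{Step 2.} We use the self-reduction of~\cite{JVV86}. Start with the box $(Y^\top Y/N)^{1/2}[-3,3]^d$. Bisect it along its axes in cyclic order, to depth $\ell=O(d\log(d/\xi))$, so that the final boxes have diameter at most $\xi/d$ in the norm $\|\cdot\|_Y^\circ$. At each box, use Fact~\ref{f:int} to estimate $\int e^{-d\|\theta\|_Y}$ over both halves within $e^{\pm\xi/\ell}$. Move to a half with probability proportional to its estimate, taking the default estimate to be $1$. Output a uniform point of the final box.

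The random string used by Fact~\ref{f:int} is part of the seed. Given the seed, the density of $\theta$ at any point is found by following one path of the tree. Take the failure probability per box to be $\xi2^{-\ell-1}$. For typical $Y$, with probability $1-\xi$ over the seed, this density is within $e^{\pm C\xi}$ of $f_Y$ conditioned on the initial box. That box contains $\{|\theta|\le2.5\}$ and has $f_Y$-mass $1-e^{-cd}$.

\emph{Step 3.} From the pair $(E,a)$ of Lemma~\ref{lem:anc} alone, compute deterministically an integer $i$ with $|i|\le1/\xi$, such that $|\xi i-D|\le\xi$ whenever $W$ is typical. On Gaussian data, $i$ is independent of $W^\top W$ and has a fixed law $\pi$. Using $\poly(1/\xi)$ simulations, which belong to the seed, form an empirical law $\widehat\pi$ with $\E\|\widehat\pi-\pi\|_1\le\xi$.

Cut $J$ into cells $[j\xi,(j+1)\xi)$, and compute their $p$-masses $p_j$ to within $\xi^2$. Solve the following linear program in nonnegative variables $k_{ij}$ and $h_l$:
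\begin{gather*}
\text{minimize }\ \sum_j\Big|\sum_i\widehat\pi_ik_{ij}-p_j\Big|\quad\text{subject to}\\
\sum_jk_{ij}\le1,\qquad\tfrac12h_{j-i}\le k_{ij}\le\tfrac32h_{j-i},\qquad h_{l\pm1}\le(1+40d\xi)h_l.
\end{gather*}
Choose cell $j$ with probability $k_{ij}$, failing with the remaining probability, and draw $r$ uniformly from it. The density (\ref{eq:density}) is now exactly computable.

Conditioned on $W$ being typical, $\xi i$ is within $1/N$ of $D$. Its tilted variances are therefore at most $C/N$ for $|s|\le20d$, and Lemma~\ref{lem:cal} applies to it. Integrating the resulting $k$ and $h$ over cells gives a feasible point whose objective under $\pi$ is at most $e^{-cd}+C\xi$. Exchanging $\pi$ and $\widehat\pi$ changes the objective of any feasible point by at most $\|\widehat\pi-\pi\|_1$. Also $p$ varies by a factor of at most $e^{20d\xi}$ on a cell. So, on average over the seed, the law of $r$ is within $e^{-cd}+Cd\xi$ of $p$. The proof of Proposition~\ref{prop:util} now applies.

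For stability, add to the event in Proposition~\ref{prop:stable} that the integral estimates succeed for all $m+1$ datasets. This costs probability $Cd\xi$. The point $\theta'$ lies in the initial box for $Y'$, so the densities of Step 2 still have bounded ratio. Typicality gives $|r'-r|\le\frac14$, so $r'\in J$. By (\ref{eq:cancel}), the index $j-i$ changes by at most $C/(N\xi)$. The constraints of the program then bound the ratio of the densities of Step 3 by $3(1+40d\xi)^{C/(N\xi)}\le C$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=\alpha\lambda/6$. Pad the data to dimension $d'=d+\lceil C\log(1/\beta)\rceil$, and take $\xi\asymp\beta/d'$ with a small implied constant. By Proposition~\ref{prop:impl}, the core has error at most $\beta$ and is $(K,\beta)$-stable, and $m\ge\log(1/\lambda)$. By Proposition~\ref{prop:outer}, Algorithm~\ref{alg:outer} is $(\eps,\delta)$-DP and has error at most $\alpha/2+3\beta/\lambda=\alpha$. It uses $n=O(d'/\eps)$ records, and $\log(1/\beta)=O(1+\log\frac1\alpha+\log(1+\eps/\delta))$. Its expected running time is $\poly(n,1/\alpha,1/\delta)$.

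It remains to allow singular $\Sigma$. Consider the deterministic core that outputs the affine hull of $m\ge d+1$ records, with $F_x$ taken with respect to counting measure. On Gaussian data it almost surely returns the support, so it is $(1,0)$-stable. By Proposition~\ref{prop:outer}, we can find the support privately with probability $1-\alpha/2$, within the same sample and time bounds. We then project a disjoint set of records onto the subspace found, and run the sampler there with error $\alpha/2$. Each record enters only one of the two stages, so privacy is preserved.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The Sample Complexity is Optimal}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Releasing a uniformly random record is an exact, $(0,1/n)$-DP sampler. Together with Theorem~\ref{thm:main}, this gives the upper bound. For the lower bound, take an $(\eps,\delta)$-DP sampler with error $\frac12$. It suffices to prove
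\[
n\ge\frac c\eps\log\Big(1+\frac\eps\delta\Big)\qquad\text{and}\qquad n\ge c\min\Big\{\frac d\eps,\frac1\delta\Big\}.
\]

\emph{First bound.} On input from $\cN(10je_1,I)$, the output lies in $E_j=\{|z_1-10j|<5\}$ with probability at least $0.49$. On input from $\cN(0,I)$, the probability of $E_j$ tends to $0$ as $j\to\infty$. So (\ref{eq:group}) with $k=n$ gives $\delta(e^{n\eps}-1)/\eps\ge0.49$, which implies the first bound. When $d=1$, the first bound implies the second.

\emph{Second bound.} By padding, we may work in dimension $2p$ with $p=\lfloor d/2\rfloor\ge1$. Let $B\in\R^{p\times p}$ have independent $\cN(0,s^2)$ entries. Let the records be $(a_i,Ba_i+g_i)$, with independent $a_i,g_i\sim\cN(0,I_p)$. Write the output as $(z,w)$, treating \Fail\ as $0$. Let $\psi$ be the projection onto the ball of radius $R=4\sqrt p$, and set
\[
A_i=\ip{\psi(z),a_i}\,\ip{\psi(w-Bz),g_i}.
\]
Given the records and the output, $B$ is Gaussian, and the gradient of its log-density is $\sum_ig_ia_i^\top-B/s^2$. Integrating by parts against the matrix $\Psi=\psi(w-Bz)\psi(z)^\top$ gives
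\[
\sum_i\E A_i=\E\big[\ip{\psi(z),z}\,(\mathrm{div}\,\psi)(w-Bz)\big]+s^{-2}\E\ip{\Psi,B}.
\]
The last term is at most $R^2p/s$ in absolute value. The first integrand is nonnegative, and it is at least $p^2/100$ when $|z|\ge\sqrt p/10$ and $|w-Bz|<R$. A true sample meets these two conditions with probability at least $0.77$, so the output meets them with probability at least $0.27$. For large $s$ we get $\sum_i\E A_i\ge p^2/400$.

Let $A_i'$ be defined like $A_i$, but with the output computed after record $i$ is replaced by a fresh one. That output is independent of $(a_i,g_i)$ given $B$, so $\E A_i'=0$ and $\E|A_i'|\le R^2$. Both variables are bounded by $R^2|a_i||g_i|$. Fix $B$ and all records, apply privacy to the positive and negative parts, and average. This gives
\[
\E A_i\le\E A_i'+(e^\eps-1)\E|A_i'|+2\delta R^2\E|a_i||g_i|\le32p(\eps+\delta p).
\]
Hence $n\ge cp/(\eps+\delta p)$.
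\end{proof}

\subsection{Some Dependence on the Error is Necessary}

\begin{proposition}\label{prop:alpha}
Let $d$ be large, $\eps\le1$, $\delta\le\eps e^{-d}$, and $n=\Gamma d/\eps$ with $1\le\Gamma\le d/10$. Every $(\eps,\delta)$-DP sampler on $n$ records has error at least $n^{-C\Gamma n}$.
\end{proposition}

\begin{proof}
Let $p=\lfloor d/2\rfloor$, $k=\lceil d/(4\eps)\rceil$ and $L=\lceil n/k\rceil$. Then $\eps k\le p$ and $2\le L\le\min\{5\Gamma,d/2\}$. Split the indices into $L$ groups of size at most $k$. Put $s=100n^2L^2$ and $\tau=1/(10Ls\sqrt{np})$.

For $a\in\R^{L-1}$, let $\phi_j(a)=a_j$ for $j<L$, and $\phi_L(a)=1-\sum_{j<L}a_j$. Draw independent $\beta_1,\dots,\beta_L\sim\cN(0,s^2I_p)$. Let the records be $(a_i,\sum_j\phi_j(a_i)\beta_j+g_i)$, with standard Gaussian $a_i$ and $g_i$. Given the $\beta_j$, they are independent draws from a Gaussian of dimension at most $d$.

With probability at least $(\tau/(10L))^{nL}\ge n^{-C\Gamma n}$, we have $|\phi_j(a_i)|\le\tau$ for every $j$ and every $i$ outside group $j$. Condition on any such $a_1,\dots,a_n$. For the output $(z,w)$, let $E_j$ be the event that
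\[
|\phi_j(z)|\ge1/L\qquad\text{and}\qquad\Big|w-\sum_l\phi_l(z)\beta_l\Big|\le n^2.
\]
Deleting the $\beta_j$ term from the records outside group $j$ costs at most $\tau s\sqrt{np}$ in total variation, on average over $\beta_j$. Deleting it inside the group changes at most $k$ records. After both deletions the output is independent of $\beta_j$, so $E_j$ has probability at most $(n^2L/s)^p$. By (\ref{eq:group}),
\[
\Pr[E_j]\le\frac1{10L}+e^p(100L)^{-p}+ke^{k\eps}\delta\le\frac1{2L}.
\]
Since $\sum_j\phi_j(z)=1$, some $|\phi_j(z)|$ is at least $1/L$. So, with unconditional probability at least $\frac12n^{-C\Gamma n}$, the sampler fails or has $|w-\sum_l\phi_l(z)\beta_l|>n^2$. For a true sample this has probability at most $e^{-n^4/4}$, which is negligible in comparison.
\end{proof}

\subsection{A Barrier to Faster Algorithms}

Consider the task of certifying that a random subspace of $\R^n$ of dimension $\Theta(n)$ contains no sparse vector. The best polynomial-time certificates that we know of reach sparsity about $\sqrt n$~\cite{DHPT25}. A fast sample-optimal sampler would reach linear sparsity.

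\begin{proposition}\label{prop:time}
Suppose that a $(1,e^{-d})$-DP sampler with error $0.1$ uses $n=O(d)$ records and runs in expected time $t(d)$ on every input. Then a randomized algorithm with expected time $O(d)\,t(d)+\poly(d)$ does the following on input $W\in\R^{n\times(d-1)}$.
\begin{enumerate}
\item It accepts a standard Gaussian $W$ with probability at least $\frac12-o(1)$.
\item For every $W$ such that $Wv$ has at most $d/2$ nonzero entries for some unit vector $v$, it accepts with probability $o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta=e^{-d}$, $\tau_0=(2e)^{-n}/d$, $\tau=(\tau_0/d)^d$ and $s=e^d/\tau$. In one round, draw a uniform orthogonal matrix $O$, and vectors $\beta\sim\cN(0,s^2I_{d-1})$ and $g\sim\cN(0,I_n)$. Run the sampler on the rows of $(WO,W\beta+g)$, obtain $(z',w)$, and set $z=Oz'$. Keep $z/|z|$ if $|z|\ge1$ and $|w-\ip{\beta,z}|\le3$. After $4d$ rounds, accept if the kept vectors $z_j$ satisfy $\sum_j\ip{z_j,v}^2>4d\tau^2$ for all unit $v$.

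\emph{Sparse case.} Acceptance requires a round with $|\ip{z,v}|\ge\tau$ and $|w-\ip{\beta,z}|\le3$. Removing the component of $\beta$ along $v$ from the sampler's input changes at most $d/2$ records. The output is then independent of $\ip{\beta,v}$, so this event has probability at most $3/(s\tau)$. By (\ref{eq:group}), its original probability is at most $e^{d/2}(3e^{-d}+d\delta)=o(1/d)$.

\emph{Gaussian case.} A round keeps a vector with probability at least $0.8$. So at least half of all $W$ have keeping probability at least $0.6$. Averaged over $W$, a kept vector is uniform on the sphere, because $O$ is independent of $(WO,O^\top\beta,g)$.

We now use a max-information argument, as in~\cite{RRST16}. The outcome $o$ of a round is a $(1,\delta)$-DP function of $W$. Let $Q_i$ be the law of $(W_1,\dots,W_i,o)$, and let $\mathcal G$ be the law of one row. Privacy gives $Q_i(E)\le e\,(Q_{i-1}\otimes\mathcal G)(E)+\delta$ for all $E$. So $Q_i\le2e\,Q_{i-1}\otimes\mathcal G$ outside a set of $Q_i$-mass at most $2\delta$. By induction, $Q_n\le(2e)^nQ_0\otimes\mathcal G^{\otimes n}$ outside a set of mass at most $2n\delta$.

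Hence, for all but an $o(1)$ fraction of $W$, and for every hyperplane through the origin, a round keeps a vector within $\tau_0$ of that hyperplane with probability $O((2e)^n\tau_0\sqrt d)+o(1)=o(1)$. For a $\frac12-o(1)$ fraction of $W$, each round therefore keeps, with probability at least $\frac12$, a vector at distance at least $\tau_0$ from any given proper subspace. With probability $1-o(1)$, the $4d$ rounds produce $d-1$ unit vectors whose determinant is at least $\tau_0^d$ in absolute value. Their least singular value is then at least $\tau_0^dd^{-d/2}>2\sqrt d\,\tau$, and the algorithm accepts.
\end{proof}

\end{document}
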